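\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\F}{\mathbb{F}_2}
\newcommand{\Kh}{\mathit{Kh}}
\newcommand{\CKh}{\mathit{CKh}}
\newcommand{\rKh}{\widetilde{\mathit{Kh}}}
\newcommand{\rCKh}{\widetilde{\mathit{CKh}}}
\newcommand{\HF}{\widehat{\mathit{HF}}}
\newcommand{\CF}{\widehat{\mathit{CF}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title{Khovanov homology of links in $\RP^3$ and the Floer homology of both branched double covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A null homologous link in $\RP^3$ has two branched double covers, and its reduced Asaeda--Przytycki--Sikora homology has two summands. We construct a spectral sequence from four copies of each summand to the Heegaard Floer homology of the matching cover, with twisted coefficients if the cover has positive first Betti number. It collapses for alternating links. We also determine the $E^2$ term of the untwisted Ozsv\'ath--Szab\'o spectral sequence. This term is a deformation of the homology proposed by Chen, and it can be arbitrarily larger than the Floer homology even for alternating links.
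\end{abstract}

\maketitle

\section{Introduction}

In \cite{APS}, Asaeda, Przytycki and Sikora defined a Khovanov homology over $\F$ for links in $\RP^3$, using diagrams in $\RP^2$. Gabrov\v{s}ek \cite{Gab} later lifted it to $\mathbb Z$. For a null homologous link $K$, Chen \cite{Chen} placed this homology in a family indexed by dyads $\alpha=(V_0,V_1,f,g)$. He related one special member of the family, with dyad $\alpha_{HF}$, to the Heegaard Floer homology of a branched double cover of $K$, following Ozsv\'ath and Szab\'o \cite{OS}. This leaves open what the original homology of \cite{APS} says about the two covers $\Sigma_0(K)$ and $\Sigma_1(K)$, and whether there is a spectral sequence that collapses for alternating links, as there is in $S^3$. We answer both questions.

The first half of the paper is combinatorial. A diagram in $\RP^2$ can have a saddle which turns one circle into one circle, and in Chen's complex this saddle does not act on the labels of the circles. We allow it to add a dot. The resulting input is an \textbf{extended dyad} $\beta=(V_0,V_1,u,r)$, and Chen's dyads are those with $r=0$. The one that arises in Floer theory is called $\beta_{HF}$. It has $r\neq0$, and setting $r=0$ in it gives $\alpha_{HF}$.

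\begin{theorem}\label{thm:inv}
For each extended dyad $\beta$ and each $i\in\{0,1\}$, the homology $\Kh^\beta_i(K)$ is an invariant of oriented null homologous links in $\RP^3$. So is the reduced homology $\rKh{}^\beta_i(K)$, if $r=0$ or $\beta=\beta_{HF}$.
\end{theorem}

The reduced homology of \cite{APS} splits as $\rKh(K)=\rKh_0(K)\oplus\rKh_1(K)$, where both summands come from the dyad $(\F,0,0,0)$; see \cite[Section 2.6]{Chen}. We call them the two \textbf{halves}.

The second half of the paper concerns Floer homology, and contains our main result. Let $m(K)$ be the mirror of $K$. Let $\zeta\subset\Sigma_i(K)$ be a lift of the projective line that is used to single out this cover. We write $\HF(\Sigma_i(K);\Lambda_\zeta)$ for Floer homology over a field $\Lambda$ of Laurent series, twisted by $\zeta$.

\begin{theorem}\label{thm:main}
Let $K$ be a null homologous link in $\RP^3$, and let $i\in\{0,1\}$. There is a spectral sequence whose $E^2$ term is four copies of $\rKh_i(m(K))$, and which converges to $\HF(\Sigma_i(K);\Lambda_\zeta)$. In particular, if $\Sigma_i(K)$ is a rational homology sphere, then
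\[
\dim\HF(\Sigma_i(K))\le4\dim\rKh_i(m(K)).
\]
\end{theorem}

Each cover therefore depends on only one half. Adding the two spectral sequences, we get one from four copies of $\rKh(m(K))$ to the sum of the Floer homologies of both covers. The proof starts with a computation of the untwisted spectral sequence.

\begin{theorem}\label{thm:E2}
The $E^2$ term of the Ozsv\'ath--Szab\'o spectral sequence converging to $\HF(\Sigma_i(K))$ is $\rKh{}^{\beta_{HF}}_i(m(K))$. There is a spectral sequence from Chen's homology $\rKh{}^{\alpha_{HF}}_i(m(K))$ to this term.
\end{theorem}

This amends the identification of the $E^2$ term in \cite[Theorem 1.2]{Chen}, and it preserves the rank inequality obtained there. The Remark in Section \ref{sec:d1} explains where the extra term comes from. We do not know a link for which the two homologies differ.

\begin{theorem}\label{thm:alt}
If $K$ has a connected alternating diagram, then both spectral sequences of Theorem \ref{thm:main} collapse at $E^2$. On the other hand, for each $n$ there is such a link, and an $i$, for which $\dim\HF(\Sigma_i(K))=4$ and the $E^2$ term in Theorem \ref{thm:E2} has dimension at least $2n$.
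\end{theorem}

The larger question behind \cite{Chen} is whether a similar picture exists for links in an arbitrary $3$-manifold. We do not answer it. We only show that the method of resolving a link into unlinks has no further cases.

\begin{theorem}\label{thm:other}
If every null homologous link in a closed connected oriented $3$-manifold $Y$ can be resolved into unlinks by skein moves, then $Y$ is $S^3$ or $\RP^3$.
\end{theorem}

Several of our tools are due to others. The rule for the extra dot is an unoriented TQFT of the kind studied by Turaev and Turner \cite{TT}. Using twisted coefficients to remove vertices from the cube is an idea of Baldwin, Ozsv\'ath and Szab\'o, developed in \cite{KK,Rob}. The action of first homology on the cube was studied in \cite{HN,LS}. The Khovanov homology of alternating links in $\RP^3$ was described by Boyle and Spyropoulos \cite{BS}. Theorem \ref{thm:other} is a short deduction from \cite{Zen,GSZ}. Yang \cite{Yang} has constructed a different spectral sequence for links in $\RP^3$, which converges to singular instanton homology.

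The paper is organized as follows. Section \ref{sec:def} defines the complexes, proves Theorem \ref{thm:inv}, and gives some bounds on dimensions. In Section \ref{sec:HF}, we describe the covers of the smoothings, compute the differential $d_1$, and prove Theorems \ref{thm:main}, \ref{thm:E2} and \ref{thm:alt}. Section \ref{sec:other} treats other $3$-manifolds.

\section{Definition of the homology}\label{sec:def}

Links are nonempty, and vector spaces are over $\F$ unless stated otherwise. We view $\RP^3\setminus\{*\}$ as the twisted $I$-bundle over $\RP^2$. For $P\in\RP^2$, the fiber over $P$ together with $*$ forms a projective line $C_P$. Let $L\subset\RP^2$ be a diagram of an oriented null homologous link $K$, with $n$ crossings.

\subsection{The cube of resolutions}

For a state $s\in\{0,1\}^n$, let $L_s$ be the smoothing, let $k_s$ be its number of circles, and let $|s|$ be the number of $1$s in $s$. We use the following facts from \cite[Sections 2.1--2.3]{Chen}.

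\begin{enumerate}
\item Every circle of $L_s$ bounds a disk in $\RP^2$. It \textbf{encircles} $P$ if this disk contains $P$. Let $e_s(P)$ be the number of circles encircling $P$, modulo $2$.
\item An edge of the cube is a merge, a split, or a $1\to1$ bifurcation. Merges and splits preserve $e_s(P)$. A $1\to1$ bifurcation changes whether its circle encircles $P$, and so it changes $e_s(P)$.
\item The sets $R_i=\{P\notin L : \mathit{lk}(K,C_P)\equiv i \bmod 2\}$ form a checkerboard coloring. The numbers $e_s(P)$ depend only on the color of $P$, and all of them change when the color changes.
\end{enumerate}

Once $P$ is fixed, we call $s$ \textbf{even} or \textbf{odd} according to $e_s(P)$. Set
\[
A_s=\F[x_j : j \text{ a circle of } L_s]/(x_j^2).
\]
A monomial of degree $m$ has quantum degree $k_s-2m$. In Khovanov's complex, a merge of circles $j$ and $l$ is the quotient by $x_j=x_l$. A split into circles $j$ and $l$ is multiplication by $x_j+x_l$.

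Let $A_s^0\subset A_s$ be the subalgebra generated by the sums $x_j+x_l$. Merges and splits preserve these subalgebras. If $M$ is a marked point on $L$, let $x_M$ be the variable of the circle through $M$. Then
\begin{equation}\label{eq:red}
A_s=A^0_s\oplus x_MA_s^0,\qquad A^0_s\cong A_s/(x_M).
\end{equation}
Both identifications respect merges and splits. We write $X_j=x_j+x_M$.

\subsection{The differential}

\begin{definition}
An \textbf{extended dyad} $\beta=(V_0,V_1,u,r)$ consists of finite-dimensional graded vector spaces $V_0,V_1$ and endomorphisms $u,r$ of $V_0\oplus V_1$. Both maps interchange the two summands. They have degrees $-1$ and $+1$ respectively, and they satisfy $u^2=0$ and $ur=ru$.
\end{definition}

A dyad $(V_0,V_1,f,g)$ of \cite{Chen} is the same thing as an extended dyad with $r=0$. The maps $f$ and $g$ are the two components of $u$.

\begin{definition}
For $P\in R_i$, set
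\[
\CKh^\beta_i(L)=\bigoplus_s V_{e_s(P)}\otimes A_s .
\]
The summand of $s$ lies in homological degree $|s|-n_-$, and its quantum degree is shifted by $|s|+n_+-2n_-$. The differential is the sum of the edge maps. Merges and splits act on $A_s$ as above. A $1\to1$ bifurcation of the circle $j$ acts by
\[
u\otimes1+r\otimes x_j .
\]
The \textbf{reduced complex} $\rCKh{}^\beta_i(L)$ is the quotient by the image of $x_M$, with quantum degree lowered by $1$.
\end{definition}

\begin{proposition}\label{prop:RM}
These are chain complexes. A Reidemeister move in a disk that misses $P$ and $M$ induces a homotopy equivalence of the unreduced complexes, and of the reduced complexes.
\end{proposition}

\begin{proof}
Let $\Bbbk=\F[u,r]/(u^2)$. Consider the Frobenius algebra $\Bbbk[x]/(x^2)$, with $\Delta(1)=x\otimes1+1\otimes x$, and the element $\theta=u+rx$. We use the following case of the classification in \cite[Section 2]{TT}. A commutative Frobenius algebra with an element satisfying $\theta^2=m\Delta(1)$ defines a TQFT on unoriented cobordisms, in which a twice-punctured projective plane acts as multiplication by $\theta$. Here $\theta^2=0=m\Delta(1)$.

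Apply this TQFT to the cube of saddles of $L$, and tensor with the $\Bbbk$-module $V_0\oplus V_1$. The result is a chain complex, and it equals $\CKh^\beta_0(L)\oplus\CKh^\beta_1(L)$. Hence $d^2=0$.

The TQFT sends the sphere and the torus to $0$. It satisfies the four-tube relation, since attaching a tube has the same effect as adding a dot at one foot plus adding a dot at the other. These are the only relations used in Bar-Natan's proof of invariance \cite[Theorem 1]{BN}. His maps and homotopies are cobordisms supported over the disk of the move, so they apply here.

If the disk misses $P$, then births, deaths, merges and splits in it preserve both $e_s(P)$ and the summands $V_0,V_1$. A $1\to1$ bifurcation changes both. Thus the maps and homotopies preserve the two complexes separately. If the disk misses $M$, they also commute with $x_M$.
\end{proof}

\subsection{Well-definedness of the homology}

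Let $W=\langle a,b,c,d\rangle$, with degrees $1,0,0,-1$, and let $\overline V=\langle v_+,v_-\rangle$, with degrees $1,-1$. Define $\beta_{HF}=(W,\overline V,u,r)$ by
\begin{align*}
u(b)=u(c)&=v_-, & u(v_+)&=b+c,\\
r(b)=r(c)&=v_+, & r(v_-)&=b+c,
\end{align*}
with all other values on basis elements equal to $0$. Then $u^2=0$. Both $ur$ and $ru$ send $b$ and $c$ to $b+c$ and kill the other basis elements. Replacing $r$ by $0$ gives Chen's dyad $\alpha_{HF}$.

Let $\pi_j:A_s\to A_s^0$ be the algebra map with $\pi_j(x_l)=x_l+x_j$ for all $l$. It is the identity on $A_s^0$, and its kernel is $x_jA_s$.

\begin{lemma}\label{lem:unmarked}
The complex $\rCKh{}^{\beta_{HF}}_i(L)$ is isomorphic to the following one, which does not involve $M$. An even state carries $W\otimes A_s^0$ and an odd state carries $A_s$. Merges and splits act as usual. A $1\to1$ bifurcation of the circle $j$, from an even state to an odd state, acts by
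\[
b\otimes y\mapsto x_jy,\qquad c\otimes y\mapsto x_jy,\qquad a\otimes y\mapsto0,\qquad d\otimes y\mapsto0 .
\]
From an odd state to an even state, it acts by $y\mapsto(b+c)\otimes\pi_j(y)$.
\end{lemma}

\begin{proof}
Use \eqref{eq:red} to identify $A_s/(x_M)$ with $A^0_s$, so that $x_j$ corresponds to $X_j$. At odd states, identify $v_+\otimes y$ with $y$ and $v_-\otimes y$ with $x_My$, for $y\in A^0_s$. Then
\[
x_jy=v_-\otimes y+v_+\otimes X_jy,\qquad \pi_j(y)=y,\qquad \pi_j(x_My)=X_jy .
\]
So the maps in the statement become $u\otimes1+r\otimes X_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:inv}]
Two diagrams of $K$ are related by isotopies of $\RP^2$ and Reidemeister moves. The complex depends on $P$ only through its color, so we can move $P$ out of the disk of each move. This proves the unreduced statement by Proposition \ref{prop:RM}.

In the reduced cases we can also move $M$. For $\beta_{HF}$ this follows from Lemma \ref{lem:unmarked}. For $r=0$ it follows from \eqref{eq:red}, which identifies the reduced complex with $\bigoplus_sV_{e_s(P)}\otimes A^0_s$.
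\end{proof}

\subsection{The two halves}

For $P\in R_i$, let $\rCKh_i(L)$ be the reduced complex for $V_0=\F$ and $V_1=0$. It is the sum of the spaces $A^0_s$ over the even states, with the merge and split maps. Its homology is the half $\rKh_i(K)$. The odd states form $\rCKh_{1-i}(L)$ in the same way.

\begin{proposition}\label{prop:compare}
There is a spectral sequence from $\rKh{}^{\alpha_{HF}}_i(K)$ to $\rKh{}^{\beta_{HF}}_i(K)$, and
\[
\dim\rKh{}^{\beta_{HF}}_i(K)\ge2\dim\rKh_{1-i}(K).
\]
\end{proposition}

\begin{proof}
Use the basis $a,d,b,b+c$ of $W$. Give $v_+$ and $b+c$ weight $1$, and give the other basis elements weight $0$. Then $u$ preserves the weight and $r$ raises it. The associated graded complex is the one for $\alpha_{HF}$, which proves the first claim.

Put $\kappa_i=\dim\rKh_i(K)$. The elements $a$ and $d$ span two direct summands, each isomorphic to $\rCKh_i(L)$. The rest of the complex is filtered by $\langle b+c\rangle\subset\langle b+c,v_+,v_-\rangle$. The three graded pieces have homologies of dimensions $\kappa_i$, $2\kappa_{1-i}$ and $\kappa_i$. Hence the total dimension is at least $2\kappa_i+(2\kappa_{1-i}-2\kappa_i)$.
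\end{proof}

Let $\tau_i(L)$ be the number of even states with a single circle, for $P\in R_i$. The next lemma is the spanning tree argument of \cite{CK,Weh}; see also \cite{BS}.

\begin{lemma}\label{lem:tree}
If $L$ is connected, then $\dim\rKh_i(K)\le\tau_i(L)$.
\end{lemma}

\begin{proof}
Keep $P$ fixed, ignore gradings, and induct on $n$. If some crossing has two connected smoothings, then the complex is a mapping cone between their complexes, and the counts of states add.

Otherwise, let $s_0$ be the state which makes the disconnecting choice at every crossing. Form a graph whose vertices are the circles of $L_{s_0}$ and whose edges are the crossings. This graph is connected and every edge disconnects it, so it is a tree. Every other state is obtained by merging circles along some edges of the tree. Thus there is no $1\to1$ bifurcation, all states have the same parity, and exactly one state has a single circle.

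If the states are odd, the complex is zero. If they are even, take the sums $y=x_j+x_l$ along the edges of the tree as generators of $A^0_{s_0}$. The complex becomes a tensor product with one factor for each edge. Each factor is either the quotient map $\F[y]/(y^2)\to\F$ or the map $\F\to\F[y]/(y^2)$ with $1\mapsto y$. Each has one-dimensional homology.
\end{proof}

We call $L$ \textbf{alternating} if all of its $0$-smoothings join corners of the same color.

\begin{lemma}\label{lem:height}
If $L$ is alternating, then all even states with a single circle have the same value of $|s|$.
\end{lemma}

\begin{proof}
The circle of such a state bounds a disk which misses $P$. This disk is the union of all regions of the color opposite to that of $P$, joined by a band at each crossing where $s$ joins that color. The disk has Euler characteristic $1$, so the number of bands does not depend on $s$. As $L$ is alternating, this number is always $|s|$ or always $n-|s|$.
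\end{proof}

\section{Heegaard Floer homology of branched double covers of $\RP^3$}\label{sec:HF}

Fix $P\in R_i$. Following \cite[Section 3.1]{Chen}, $\Sigma_i(K)$ is the branched double cover in which $C_P$ has two lifts. Let $Y_s$ be the cover branched over $L_s$ with the same property. All these manifolds agree outside the preimages of small balls around the crossings. Choose one lift $\zeta$ of $C_P$ and orient it. It lies in all of them.

As in \cite{OS,Chen}, the cube of surgeries for $K$ is the cube of resolutions of the mirror diagram. In this section the states are labeled accordingly.

\subsection{Branched double covers of the smoothings}\label{sec:covers}

Choose a disk in $\RP^2$ containing $L_s$, and thicken it to a ball $B\subset\RP^3$. The cover is trivial over $\RP^3\setminus B$ if $s$ is even, and connected there if $s$ is odd \cite[Lemma 3.4]{Chen}. Regard $L_s\subset B$ as an unlink in $S^3$, and let $O$ be a further split unknot. Then
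\begin{equation}\label{eq:Ys}
Y_s=\begin{cases}
\Sigma(S^3,L_s)\,\#\,\RP^3\,\#\,\RP^3 & \text{if } s \text{ is even},\\
\Sigma(S^3,L_s)\,\#\,(S^1\times S^2)=\Sigma(S^3,L_s\sqcup O) & \text{if } s \text{ is odd}.
\end{cases}
\end{equation}

Push the disks bounded by the circles of $L_s$ to different heights in $B$. The preimage of the disk of the circle $j$ is a sphere $S_j\subset Y_s$. These spheres generate $H_2(Y_s;\mathbb Z)$. They are independent if $s$ is odd. If $s$ is even, the only relation is that their sum vanishes, for suitable orientations. Therefore the map
\[
(H_1(Y_s;\mathbb Z)/\mathrm{Tors})\otimes\F\longrightarrow A_s,\qquad \xi\longmapsto\sum_j(\xi\cdot S_j)\,x_j
\]
is injective. Its image consists of all linear forms if $s$ is odd, and of the linear forms in $A^0_s$ if $s$ is even.

For points $p,p'$ of $L$ away from the crossings, let $\gamma_{pp'}$ be the preimage of an arc from $p$ to $p'$ which avoids the crossing balls and the rest of the link. Like $\zeta$, this closed curve lies in every $Y_s$.

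\begin{lemma}\label{lem:classes}
If $p$ and $p'$ lie on the circles $j$ and $l$, then $\gamma_{pp'}$ corresponds to $x_j+x_l$. The curve $\zeta$ corresponds to the sum of the $x_j$ over all circles $j$ that encircle $P$.
\end{lemma}

\begin{proof}
An interior intersection of the arc with a disk gives two intersections with the sphere over that disk. An endpoint on the boundary of the disk gives one. This proves the first claim. The curve $\zeta$ maps homeomorphically to $C_P$, and $C_P$ meets the disk of $j$ once if $j$ encircles $P$ and misses it otherwise.
\end{proof}

The Floer homology of $Y_s$ is supported in the torsion $\mathrm{Spin}^c$ structures. In each of them it is a free module of rank one over the exterior algebra of $H_1/\mathrm{Tors}$, with a unique generator of top degree; see \cite[Section 6]{OS}. For odd $s$ there is one torsion structure. For even $s$ there are four, and the contributions of $\RP^3\#\RP^3$ to their degrees are $\frac12,0,0,-\frac12$. Call the first one $a$ and the last one $d$.

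We label the other two consistently over the cube, as follows. Let $*_1,*_2$ be the two lifts of $*$. Choose $Q$ in the non-orientable component of $\RP^2\setminus L_s$, and let $z_1,z_2$ be the lifts of $C_Q$ through $*_1,*_2$. They represent the generators of the first homology of the two $\RP^3$ summands. Their classes do not depend on $Q$, since that component is connected. Put $b=a+\mathrm{PD}[z_1]$ and $c=a+\mathrm{PD}[z_2]$. We have now fixed identifications
\begin{equation}\label{eq:ident}
\HF(Y_s)=\begin{cases}W\otimes A_s^0& \text{if } s\text{ is even},\\ A_s& \text{if } s\text{ is odd},\end{cases}
\end{equation}
under which first homology acts by multiplication.

\subsection{The link surgery spectral sequence}

Let $\Lambda=\F((\epsilon))$, viewed as a module over $\F[t^{\pm1}]$ by $t=1+\epsilon$. Represent $\zeta$ by a curve on the Heegaard surface. The group $\HF(Y;\Lambda_\zeta)$ is defined by weighting a holomorphic disk $\phi$ by $t^{\partial_\alpha\phi\cdot\zeta}$, where $\partial_\alpha\phi$ is the $\alpha$-part of its boundary. If $\zeta$ is torsion, the exponent vanishes on periodic domains. Rescaling the generators then gives $\HF(Y;\Lambda_\zeta)\cong\HF(Y)\otimes\Lambda$.

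We need \cite[Theorem 4.1]{OS} with these coefficients. The same modification is used in \cite{AP,KK}.

\begin{proposition}\label{prop:cube}
There is a differential $D=D_0+D_1+\cdots+D_n$ on
\[
C=\bigoplus_s\CF(Y_s)\otimes\F[t^{\pm1}],
\]
with $D_k$ raising $|s|$ by $k$, which has the following properties.
\begin{enumerate}
\item The homology of $C\otimes_{\F[t^{\pm1}]}\Lambda$ is $\HF(\Sigma_i(K);\Lambda_\zeta)$.
\item Setting $t=1$ gives the complex of \cite{OS}. In particular, at $t=1$ the map $D_0$ is the Floer differential $\partial$, and $D_1$ induces the sum $d_1$ of the maps of the $2$-handle cobordisms along the edges.
\item The derivative of $D_0$ at $t=1$ induces the action of $\zeta$ on each $\HF(Y_s)$.
\end{enumerate}
\end{proposition}

\begin{proof}
The complex of \cite{OS} counts holomorphic polygons in a multi-diagram whose $\alpha$-curves do not depend on $s$. The curve $\zeta$ misses the surgery link, so one curve on the Heegaard surface represents it in all the manifolds. Weight each polygon $\phi$ by $t^{\partial_\alpha\phi\cdot\zeta}$. The exponent is additive under juxtaposition, so the associativity relations still hold.

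Besides these relations, the proof of \cite[Theorem 4.1]{OS} uses two computations. The first counts polygons with no $\alpha$-side, and these have weight $1$. The second shows that the map for a small translate of the attaching curves is an isomorphism, because it is triangular with respect to area. Its diagonal entries are now powers of $t$, so it is still an isomorphism. This gives (1), and (2) is clear.

The derivative in (3) counts disks with the coefficient $\partial_\alpha\phi\cdot\zeta$. This is the definition of the action of $\zeta$.
\end{proof}

\subsection{The differential $d_1$}\label{sec:d1}

\begin{proposition}\label{prop:d1}
Under \eqref{eq:ident}, the complex $\big(\bigoplus_s\HF(Y_s),d_1\big)$ is the complex of Lemma \ref{lem:unmarked} for the mirror diagram.
\end{proposition}

\begin{proof}
Consider an edge $s\to s'$ which is a merge or a split. Then $L_s$, $L_{s'}$ and the saddle between them lie in one disk of $\RP^2$. We can use the same ball $B$ in \eqref{eq:Ys} for both states, and the same point $Q$. If the states are odd, the cobordism is the one for a merge or split of unlinks in $S^3$. If they are even, it is such a cobordism summed with the product cobordism of $\RP^3\#\RP^3$. By \cite[Propositions 6.1 and 6.2]{OS} and the K\"unneth formula, the induced map is the usual merge or split, and it is the identity on $W$.

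Now consider a $1\to1$ bifurcation of the circle $j$. Let $F$ denote the cobordism map if $s$ is even, and let $G$ denote it if $s$ is odd. When $j$ is the only circle, these maps are computed in \cite[Proposition 3.14]{Chen}. The map $F$ kills $a$ and $d$, and sends $b$ and $c$ to the lower generator of $\HF(S^1\times S^2)$. The map $G$ sends the top generator to $b+c$.

Any other circles lie in disks disjoint from $j$ and from the saddle. They therefore contribute $S^1\times S^2$ summands over which the cobordism is a product. By the K\"unneth formula,
\[
F(a\otimes1)=F(d\otimes1)=0,\qquad F(b\otimes1)=F(c\otimes1)=\ell,\qquad G(1)=(b+c)\otimes1,
\]
where $\ell$ is some nonzero linear form.

A cobordism map commutes with the action of a curve which is common to its two ends. Applying this to the curves $\gamma_{pp'}$ shows that $F$ and $G$ are $A^0_s$-linear. Now apply it to $\zeta$. By Lemma \ref{lem:classes}, $\zeta$ acts on the even side by a linear form $z\in A_s^0$. On the odd side it acts by $z+x_j$, because $j$ is the only circle that changes its relation to $P$. Since $F$ and $G$ already commute with $z$, we obtain
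\[
x_jF(y)=0,\qquad G(x_jy)=0\qquad\text{for all } y .
\]
The only nonzero linear form annihilated by $x_j$ is $x_j$, so $\ell=x_j$. Since $A_s=A^0_s\oplus x_jA_s^0$, we also get $G(y)=(b+c)\otimes\pi_j(y)$.
\end{proof}

Theorem \ref{thm:E2} follows from Propositions \ref{prop:cube}, \ref{prop:d1} and \ref{prop:compare}.

\begin{remark}
In \cite[Section 3.3]{Chen}, the map for a single circle is extended by the identity on the other circles. This is correct for each edge, provided that the factor $\overline V$ is split off using the circle $j$ of that edge. Merges and splits, however, require one splitting for the whole cube, such as the one given by $M$. The two splittings differ by $X_j$, and this difference is the term $r\otimes X_j$. It vanishes when $M$ lies on the circle $j$.
\end{remark}

\subsection{Cancelling the odd states}

The summands $a$ and $d$ already give two copies of the even half. The twisting will remove the odd states, and this frees the other two copies.

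\begin{proof}[Proof of Theorem \ref{thm:main}]
Put $t=1+\epsilon$ in Proposition \ref{prop:cube}. Over $\Lambda$, rescaling the summand of $s$ by $\epsilon^{|s|}$ replaces $D$ by $\sum_k\epsilon^kD_k$. This differential is defined over $\F[[\epsilon]]$, and it reduces to $\partial$ modulo $\epsilon$. Cancel $\partial$ by Gaussian elimination. We obtain a differential on $E\otimes\F[[\epsilon]]$, where $E=\bigoplus_s\HF(Y_s)$, of the form
\begin{equation}\label{eq:first}
\epsilon\,(d_1+\zeta)+O(\epsilon^2).
\end{equation}
After $\epsilon$ is inverted, its homology is $\HF(\Sigma_i(K);\Lambda_\zeta)$.

Choose a marked point $M$. By Proposition \ref{prop:d1} and Lemma \ref{lem:unmarked}, $E$ has a basis of elements $w\otimes y$. Here $w$ is one of $a,d,b,b+c$ at an even state and one of $v_+,v_-$ at an odd state, and $y$ is a monomial in the $X_j$. If $y$ has degree $m$ and belongs to the state $s$, define the weight
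\[
\omega(w\otimes y)=h(w)+2m-|s|-k_s ,
\]
where $h(b)=-2$, $h(b+c)=2$, and $h=0$ on $a,d,v_+,v_-$. The terms of $d_1+\zeta$ change the weight as follows.
\begin{enumerate}
\item A merge raises $|s|$ by $1$ and lowers $k_s$ by $1$. A split raises each of $|s|$, $k_s$ and $m$ by $1$. Both preserve $\omega$.
\item Every nonzero term of $u$ or $r$ raises $h$ by $2$. So the term $u\otimes1$ of a $1\to1$ bifurcation raises $\omega$ by $1$, and the term $r\otimes X_j$ raises it by $3$.
\item At an even state, $\zeta$ is a sum of an even number of the $x_j$, hence a linear form in the $X_j$. It raises $\omega$ by $2$.
\item At an odd state, $\zeta$ is a sum of an odd number of the $x_j$, hence $x_M$ plus a linear form in the $X_j$. The linear form raises $\omega$ by $2$. The term $x_M$ sends $v_+$ to $v_-$ and preserves $\omega$.
\end{enumerate}
Thus $d_1+\zeta$ never lowers the weight. Let $\delta$ be the part that preserves it. Then $(E,\delta)$ is the direct sum of
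\[
W\otimes\rCKh_i(m(L))\qquad\text{and}\qquad\big(v_+\mapsto v_-\big)\otimes\rCKh_{1-i}(m(L)).
\]
The second complex is acyclic, so the homology of $(E,\delta)$ is $W\otimes\rKh_i(m(K))$.

Let $N$ be larger than the difference between any two weights. Substitute $\epsilon=\eta^N$, and rescale the basis so that a matrix entry from an element of weight $\omega$ to one of weight $\omega'$ is multiplied by $\eta^{\omega'-\omega}$. The terms $O(\epsilon^2)$ in \eqref{eq:first} then have order greater than $N$ in $\eta$. After dividing the differential by $\eta^N$, we have a finitely generated free complex over $\F[[\eta]]$ which reduces to $(E,\delta)$ modulo $\eta$.

None of these steps changes the dimension of the homology over the field of fractions. So the Bockstein spectral sequence of this complex, indexed with $E^1=(E,\delta)$, has $E^2=W\otimes\rKh_i(m(K))$ and $E^\infty\otimes\Lambda\cong\HF(\Sigma_i(K);\Lambda_\zeta)$. If $\Sigma_i(K)$ is a rational homology sphere, then $\zeta$ is torsion, and the inequality follows.
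\end{proof}

\begin{remark}
The twisting cannot be dropped in general. For the crossingless unknot, one half is zero, and the matching cover is $S^1\times S^2$.
\end{remark}

\subsection{Alternating links}

Let $T$ be the set of even states with a single circle. By \eqref{eq:Ys}, $Y_s$ is a rational homology sphere exactly when $s\in T$, and then $|H_1(Y_s;\mathbb Z)|=4$. We write $|H_1|=0$ when this group is infinite.

\begin{proposition}\label{prop:det}
If $s_0\in T$, then
\[
|H_1(\Sigma_i(K);\mathbb Z)|=4\,\Big|\sum_{s\in T}(-1)^{(|s|-|s_0|)/2}\Big| .
\]
\end{proposition}

\begin{proof}
The crossing arcs lift to a framed link of $n$ components in $Y_{s_0}$. Let $\mathcal L$ be its rational linking matrix. The manifold $Y_s$ is obtained by surgery on the sublink indexed by $S=\{l:s(l)\ne s_0(l)\}$. Hence the principal minor $\det\mathcal L_S$ is $\pm1$ for $s\in T$, and is $0$ otherwise.

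At each crossing, the link and its two smoothings give a triad \cite[Proposition 2.1]{OS}. So $\Sigma_i(K)$ is obtained by surgery on all components, with linking matrix $\mathcal L+\mathrm{diag}(\sigma_l)$. Here $\sigma_l=\pm1$ takes one sign when $s_0(l)=0$ and the other sign when $s_0(l)=1$. Therefore
\[
|H_1(\Sigma_i(K);\mathbb Z)|=4\,\big|\det(\mathcal L+\mathrm{diag}(\sigma_l))\big|=4\,\Big|\sum_{s\in T}\det\mathcal L_S\prod_{l\in S}\sigma_l\Big| .
\]

By \eqref{eq:Ys}, every edge of the cube changes $b_1(Y_s)$ by one. The corresponding $2$-handle cobordism, in either direction, thus has signature $0$. By additivity of the signature, $\mathcal L_S$ has signature $0$. For $s\in T$ it follows that $|S|$ is even and $\det\mathcal L_S=(-1)^{|S|/2}$.

Suppose that $s$ is obtained from $s_0$ by changing $p$ zeros and $p'$ ones. Then $p+p'=|S|$ is even, and the term of $s$ is $(-1)^{(p+p')/2}(-1)^{p'}=(-1)^{(p-p')/2}$. Finally, $p-p'=|s|-|s_0|$.
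\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:alt}]
Let $L$ be connected and alternating, and write $\tau_i=\tau_i(L)=\tau_i(m(L))$. If $\tau_i=0$, then the $E^2$ term is zero by Lemma \ref{lem:tree}. Otherwise, Lemma \ref{lem:height} and Proposition \ref{prop:det} show that $\Sigma_i(K)$ is a rational homology sphere with $|H_1|=4\tau_i$. Using Theorem \ref{thm:main} and Lemma \ref{lem:tree}, we get
\[
4\tau_i=|H_1(\Sigma_i(K);\mathbb Z)|\le\dim\HF(\Sigma_i(K))\le4\dim\rKh_i(m(K))\le4\tau_i .
\]
All the terms are equal, so the spectral sequence collapses.

For the second statement, embed in $\RP^2$ the graph with one vertex and $n$ one-sided loops. Its dual graph is a cycle of length $n$. Let $L$ be the alternating diagram with these two checkerboard graphs. As in the proof of Lemma \ref{lem:height}, the states with a single circle correspond to the spanning trees of the two graphs. So $\tau_i=1$ and $\tau_{1-i}=n$ for one value of $i$. The equalities above give $\dim\HF(\Sigma_i(K))=4$ and $\dim\rKh_{1-i}(m(K))=n$. By Proposition \ref{prop:compare}, $\dim\rKh{}^{\beta_{HF}}_i(m(K))\ge2n$.
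\end{proof}

\section{Links in other $3$-manifolds}\label{sec:other}

\begin{definition}
The links in $Y$ that can be \textbf{resolved into unlinks} form the smallest set of isotopy classes with two properties. It contains the unlinks, and whenever it contains two members of an unoriented skein triple, it contains the third.
\end{definition}

The cube of resolutions shows that this set contains every null homologous link in $S^3$ and in $\RP^3$.

\begin{proof}[Proof of Theorem \ref{thm:other}]
For a representation $\rho:\pi_1(Y)\to SL_2(\mathbb C)$ and a link $J$, let $f_\rho(J)$ be the product of $-\operatorname{tr}\rho$ over the components of $J$. By the trace identity, the values of $f_\rho$ on a skein triple add up to zero \cite{Bul}. Its value on an unlink does not depend on $\rho$. So the same is true for every link that can be resolved into unlinks.

Apply this to two parallel copies of a knot $\gamma$, oriented oppositely, and compare $\rho$ with the trivial representation. We find that $\operatorname{tr}\rho(\gamma)=\pm2$ for all $\rho$ and $\gamma$. Diagonal representations then show that $2H_1(Y;\mathbb Z)=0$.

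If $g$, $g'$ and $gg'$ have traces $\pm2$, then the commutator of $g$ and $g'$ has trace $2$ or $18$. Hence all commutators have trace $2$, and every $\rho$ is reducible. By the theorems of Zentner \cite{Zen} and Ghosh--Sivek--Zentner \cite{GSZ}, a closed oriented $3$-manifold with $2H_1=0$ and no irreducible $SL_2(\mathbb C)$ representation is a connected sum of $k\ge0$ copies of $\RP^3$.

Suppose that $k\geq2$. Then $\pi_1(Y)$ surjects onto $\mathbb Z/2*\mathbb Z/2$. Send the two generators to involutions in $PSL_2(\mathbb C)$ whose product has a squared trace that is not an integer. This representation lifts to $SL_2(\mathbb C)$ on the complement of some link $w\subset Y$, with the meridians of $w$ sent to $\pm I$.

Define $f$ as before for links disjoint from $w$. An isotopy across $w$ changes $f$ by at most a sign, and any skein ball can be moved off $w$. So $f$ is an integer on every link that can be resolved into unlinks. It is not an integer on two parallel copies of a knot representing the product of the two generators. This is a contradiction, so $k\le1$.
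\end{proof}

\end{document}
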